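\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{How much solidarity does stability require?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Coalitions divide their endowments by a sharing rule, and agents compare coalitions by their payoffs. Solidarity of the rule is known to be sufficient, but not necessary, for a stable partition to exist at all endowments. We give a necessary and sufficient condition: solidarity may fail only where no outsider can take advantage of the failure, and no three pairs may form a cycle. The result needs one assumption, which concerns two-agent coalitions only. It holds for every continuous rationing rule and for every rule that gives positive shares. Without it, no axioms that compare a bounded number of problems can characterize stability.
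\end{abstract}

\section{Introduction}

The word solidarity descends from the Roman obligation \emph{in solidum}, under which each of several debtors answered for the whole debt. In the theory of fair allocation it names a similar community of fate: when the circumstances of a group change, none of its members should gain while another loses.

This ethical requirement has a strategic consequence. Suppose that each coalition has an endowment, that a sharing rule divides it, and that agents prefer the coalitions in which they are paid more. Call the rule \emph{stable} if the resulting coalition formation problem has a non-empty core whatever the endowments. \citet{AGIM} relate solidarity to a property of the induced preferences, non-circularity, and deduce that every rule satisfying solidarity is stable. They also show that the converse fails. They leave open the description of all stable rules, and suggest that it would require restrictions on the endowments.

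We describe these rules, with no restriction on the endowments, within the class of \emph{inclusive} rules. Inclusiveness concerns only how pairs share. It holds if both members of a pair always receive part of a positive endowment, even if the rule is neither continuous nor monotonic. It holds for all continuous rationing rules. For an endowment monotonic rule it says only that no pair has a dictator.

Our main result is that an inclusive rule is stable if and only if it satisfies two axioms. \emph{Conditional solidarity} allows two agents to disagree about two coalitions only if every agent outside them is irrelevant to the disagreement. \emph{Bilateral acyclicity} excludes the three-agent roommate cycle of \citet{GS}. The same rules are those that induce \emph{weakly non-circular} problems, a class that admits rings. Moreover, an inclusive rule that is not stable already fails when only four coalitions have positive endowments, and four is best possible. A second theorem shows that inclusiveness cannot be dispensed with. For general rules, even endowment monotonic ones, no axioms involving a bounded number of problems characterize stability.

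The closest earlier characterization is due to \citet{Pycia}. Among the rules under which each payoff is strictly increasing and unbounded in the endowment, he identifies the stable ones through the alignment of preferences over proper coalitions. From him we take the idea of using an outside agent to turn a disagreement into a cycle of three coalitions. His model allows some coalitions to be infeasible, and ours does not. When all are feasible, his rules are inclusive. We also cover rules with ties, priorities, satiation or decreasing payoffs. For these, cycles of three coalitions no longer detect instability, and alignment over proper coalitions is no longer necessary.

Also close is \citet{GI}, who introduced non-circular problems. They stated that a continuous rationing rule is stable if and only if it is consistent and endowment monotonic, and later withdrew the necessity part \citep{GIc}. Our theorem supplies a correct necessary and sufficient condition for all continuous rationing rules. Further work studies the shape of the stable partitions \citep{GK} and convergence to them \citep{BIN} under rules already known to be stable.

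Section 2 sets out the model and the axioms. Section 3 states the characterization and illustrates it. Section 4 applies it to rationing and other problems, and proves the impossibility result. Section 5 concludes, and the Appendix proves the characterization.

\section{Preliminaries}

\subsection{Sharing problems}

Let $N=\{1,\ldots,n\}$. A coalition is a non-empty subset of $N$. To treat two models at once, we give each agent $i$ a ceiling $d_i$. In the \textbf{benchmark model}, which is that of \citet{AGIM}, $d_i=\infty$ for all $i$. In the \textbf{rationing model}, each $d_i$ is a positive finite claim. Results hold in both models unless we say otherwise.

A \textbf{sharing problem} $(C,E)$ consists of a coalition $C$ and a real number $E$ with $0\le E\le\sum_{i\in C}d_i$. A \textbf{rule} $F$ selects for each problem an allocation $F(C,E)\in\mathbb{R}^C$ whose coordinates sum to $E$ and satisfy $0\le F_i(C,E)\le d_i$. The rule is \textbf{endowment continuous} if each $F(C,\cdot)$ is continuous, and \textbf{endowment monotonic} if each $F_i(C,\cdot)$ is non-decreasing. Monotonicity implies continuity, since no payoff can then change by more than the endowment does. The rule is \textbf{positive} if $F_i(C,E)>0$ whenever $i\in C$ and $E>0$.

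Let $a$ and $b$ be allocations that $F$ selects for coalitions $A$ and $B$ at some endowments. They are in \textbf{conflict} at $i,h\in A\cap B$ if $a_i<b_i$ and $a_h>b_h$.

\textbf{Solidarity}: If $A\subseteq B$, no allocation selected for $A$ is in conflict with an allocation selected for $B$.

The case $A=B$ is endowment monotonicity. Solidarity is equivalent to endowment monotonicity together with \textbf{consistency}, the requirement that the restriction of a selected allocation to a subcoalition be selected for that subcoalition \citep[Lemma 1]{AGIM}. By restricting to $\{i,h\}$, one sees that solidarity excludes all conflicts.

A coalition that pays nothing to one of its members can never block. We therefore call a selected allocation $F(C,E)$ a \textbf{deal} of $C$ if all its coordinates are positive. If $z$ is a deal of the pair $\{i,j\}$, we call $z_i$ an \textbf{offer} of $j$ to $i$.

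Our standing assumption considers a pair that proposes a division paying both members. The rule must either endorse it or provide a deal that one member likes more and the other less.

\textbf{Inclusiveness}: For each pair $\{i,j\}$ and all real numbers $s,t$ with $0<s\le d_i$ and $0<t\le d_j$, either $(s,t)$ is a deal of $\{i,j\}$, or this pair has a deal $z$ with $(z_i-s)(z_j-t)<0$.

In particular, every pair then has a deal.

\begin{lemma}\label{incl}
The following statements hold:
\begin{itemize}
\item[(i)] Every positive rule is inclusive.
\item[(ii)] If, for each pair $P$, $F(P,\cdot)$ is continuous and is a deal at all sufficiently large endowments, then $F$ is inclusive. In the rationing model, this covers every endowment continuous rule.
\item[(iii)] An endowment monotonic rule is inclusive if and only if no pair has a member who receives zero at all endowments.
\end{itemize}
\end{lemma}

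\begin{proof}
Fix $i,j,s,t$. If $z=F(\{i,j\},s+t)$ is a deal, then $z_i-s=-(z_j-t)$, so $z$ is as required. This proves $(i)$.

For $(ii)$, let $E_0<d_i+d_j$ be the largest endowment at which one of the two agents, say $j$, receives zero. If $s+t>E_0$, the first observation applies. Otherwise $s<E_0$, and an endowment slightly above $E_0$ yields a deal with $z_i>s$ and $z_j<t$. In the rationing model the allocation at the largest endowment is $(d_i,d_j)$, so continuity suffices.

In $(iii)$ the condition is necessary for each pair to have a deal. By monotonicity, it implies the hypothesis of $(ii)$.
\end{proof}

We now weaken solidarity. Let deals $a$ of $A$ and $b$ of $B$ be in conflict at $i,h$. An \textbf{outsider} is an agent $j\notin A\cup B$. She is \textbf{irrelevant} to the conflict if one of the following holds:
\begin{itemize}
\item for both $g\in\{i,h\}$, every offer of $j$ to $g$ is at least $\max\{a_g,b_g\}$;
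\item for both $g\in\{i,h\}$, every offer of $j$ to $g$ is at most $\min\{a_g,b_g\}$.
\end{itemize}

\textbf{Conditional solidarity}: Whenever deals of two different coalitions are in conflict at two agents, every outsider is irrelevant to that conflict.

Our second axiom involves pairs only.

\textbf{Bilateral acyclicity}: There are no distinct agents $i,j,k$ and deals $x$ of $\{i,j\}$, $y$ of $\{j,k\}$ and $z$ of $\{k,i\}$ such that
\[
x_j<y_j,\qquad y_k<z_k,\qquad z_i<x_i .
\]

The next lemma is a convenient way to verify it.

\begin{lemma}\label{triple}
Suppose that, for each coalition $T$ of three agents, no deal of $T$ is in conflict with a deal of a pair, and some $i\in T$ receives every amount in $(0,d_i)$ in some deal of $T$. Then $F$ satisfies bilateral acyclicity.
\end{lemma}

\begin{proof}
Suppose that $x,y,z$ violate the axiom on $T=\{i,j,k\}$. After rotating the names, $T$ has a deal $w$ with $z_i<w_i<x_i$. The absence of conflicts gives, in turn, $w_k\ge z_k>y_k$, $w_j\ge y_j>x_j$ and $w_i\ge x_i$, a contradiction.
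\end{proof}

\subsection{Coalition formation problems}

In a \textbf{coalition formation problem}, each agent $i$ has a complete and transitive preference $\succsim_i$ over the coalitions that contain her. Given a partition $\pi$ of $N$, write $\pi(i)$ for her coalition. A coalition $T$ \textbf{blocks} $\pi$ if $T\succ_i\pi(i)$ for all $i\in T$. The unblocked partitions are \textbf{stable}, and they form the \textbf{core}.

A \textbf{ring} is a cyclic list of at least three coalitions such that the agents common to any two consecutive ones weakly prefer the later one, at least one of them strictly. A problem is \textbf{non-circular} if it has no ring and no two agents have opposite strict preferences over two coalitions \citep{GI}.

We exclude only the rings in which somebody is abandoned at every step. A coalition is \textbf{viable} if each member strictly prefers it to being alone. For viable coalitions $C$ and $T$, we say that $T$ \textbf{displaces} $C$ if
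\[
C\cap T\ne\emptyset,\qquad C\not\subseteq T,\qquad\text{and}\qquad T\succ_i C\ \text{ for all } i\in C\cap T.
\]

\textbf{Weak non-circularity}: The displacement relation has no cycle.

A displacement cycle has length at least three and is a ring. Hence non-circular problems are weakly non-circular. To find a stable partition, we adapt the greedy constructions of \citet{FS} and \citet{BKS} by letting a later coalition absorb earlier ones.

\begin{lemma}\label{greedy}
Every weakly non-circular problem has a non-empty core.
\end{lemma}

\begin{proof}
List the viable coalitions as $C_1,\ldots,C_r$ so that none displaces an earlier one. Start from the partition into singletons and examine the list in order. When $C_l$ is examined, the current partition consists of singletons and earlier coalitions. If $C_l$ does not block it, we make no change. If it does, then every element of the partition that meets $C_l$ is contained in $C_l$, since otherwise $C_l$ would displace an earlier coalition. We then replace those elements by $C_l$.

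No step makes any agent worse off. Thus $C_l$, which does not block just after it is examined, does not block the final partition. For the same reason, any coalition blocking the final partition would be viable. So there is none.
\end{proof}

\section{Benchmark analysis}

A rule $F$ and a profile of endowments $(E_C)$, one for each coalition, \textbf{induce} the problem in which $C\succsim_i T$ means $F_i(C,E_C)\ge F_i(T,E_T)$. The rule is \textbf{stable} if all the problems it induces have a non-empty core. Our main result, proved in the Appendix, is the following.

\begin{theorem}\label{main}
For an inclusive rule $F$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $F$ is stable.
\item[(ii)] $F$ satisfies conditional solidarity and bilateral acyclicity.
\item[(iii)] Every problem induced by $F$ is weakly non-circular.
\item[(iv)] The induced problem has a non-empty core whenever at most four coalitions have a positive endowment.
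\end{itemize}
\end{theorem}

Conflicts that involve $N$ have no outsider, so the grand coalition may share in any way. This accounts for the stable rule without solidarity in Example 2 of \citet{AGIM}. For many rules it is the only exception.

\begin{corollary}\label{pos}
Let $n\ge4$ and let $F$ be positive. In the benchmark model, assume also that $F_i(\{i,j\},\cdot)$ is unbounded for all $i\ne j$. Then $F$ is stable if and only if the requirement of solidarity holds for all $A\subseteq B\ne N$.
\end{corollary}

\begin{proof}
The rule is inclusive. Each selected allocation is a deal or the zero vector, and the zero vector is in conflict with nothing. We use the following consequence of inclusiveness.
\begin{quote}
$(*)$ If $a$ is a deal of $A\supseteq\{i,h\}$ that is in conflict with no deal of $\{i,h\}$, then $(a_i,a_h)$ is a deal of $\{i,h\}$.
\end{quote}
Let $F$ be stable. The offers of any $j$ to any $i$ have infimum $0$ and supremum $d_i$, so no outsider is ever irrelevant. Theorem \ref{main} thus settles the case $A\subsetneq B\ne N$.

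Next let $A=B\neq N$ have at least three members. By $(*)$, a conflict between two deals of $A$ would give a conflict between a deal of a pair and a deal of $A$, which we have excluded. So $F(A,\cdot)$ is monotonic and continuous.

Finally, take a pair $\{i,h\}$ and a triple $T=\{i,h,k\}$, noting that $T\ne N$. We claim that $F_i(T,\cdot)+F_h(T,\cdot)$ takes every admissible endowment of the pair as a value. In the rationing model this follows from continuity. In the benchmark model it could fail only if $F_i(T,\cdot)$ and $F_h(T,\cdot)$ were bounded. Then $F_k(T,\cdot)$ would be unbounded, and by $(*)$ and continuity every deal of $\{i,k\}$ would be the restriction of a deal of $T$. This would make $F_i(\{i,k\},\cdot)$ bounded, so the claim holds. By $(*)$, all deals of $\{i,h\}$ are restrictions of deals of $T$, and no two are in conflict.

Conversely, assume the requirement for all $A\subseteq B\ne N$. By $(*)$, a conflict between deals of two proper coalitions would give a conflict between two deals of one pair. So no conflict has an outsider, and conditional solidarity holds. For each triple $T$, the function $F(T,\cdot)$ is continuous and the payoff of some $i\in T$ has supremum $d_i$. Lemma \ref{triple} and Theorem \ref{main} complete the proof.
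\end{proof}

\citet{Pycia} assumes strict monotonicity. Corollary \ref{pos} assumes neither monotonicity nor continuity, and derives both from stability for proper coalitions. The next example shows that, when payoffs can be bounded, a proper coalition may violate solidarity too.

\begin{example}\label{ex1}
In the benchmark model, let $n\ge4$ and $H=N\setminus\{n\}$. Under the rule $G$, subsets of $H$ divide equally. In a non-singleton coalition containing $n$, agent $n$ receives $t/(1-t)$ and every other member receives $t$, where $t\in[0,1)$ exhausts the endowment. This rule is positive, endowment monotonic and consistent. So it has no conflicts, and Lemma \ref{triple} gives bilateral acyclicity.

Let $F$ agree with $G$, except that
\[
F_i(H,E)=1+w_i\,(E-|H|)\qquad\text{for } E>|H|,
\]
where the weights $w_i$ are positive, sum to one and are not all equal. Every payoff is strictly increasing in the endowment. Pairs share as under $G$, so bilateral acyclicity still holds. Solidarity fails between $H$ and some of its pairs.

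Any conflict involves a modified deal $a$ of $H$. If the other deal $b$ belongs to a different coalition $B$ and there is an outsider, then $B\subset H$ and the outsider is $n$. The conflict reads $1<a_i<b_i=b_h<a_h$, while all offers of $n$ are below $1$. Thus $n$ is irrelevant, and $F$ is stable. Yet $F$ generates rings: $(H,\{i\},B,\{h\})$ is one when $a_i<E_{\{i\}}<b_i$ and $b_h<E_{\{h\}}<a_h$.
\end{example}

The number four in Theorem \ref{main} cannot be lowered.

\begin{example}\label{ex2}
In the benchmark model, let $N=\{1,2,3,4\}$. The pair $\{1,2\}$ divides in the ratio $2:1$. In $\{3,4\}$, agent $3$ is paid first, up to one unit, and agent $4$ takes the rest. In every other coalition that meets $\{1,2\}$, agent $3$ and then agent $4$ are paid up to one unit each, if present. The rest is divided equally among the members from $\{1,2\}$. The rule is inclusive by Lemma \ref{incl}$(iii)$. Consider these endowments, all others being zero:
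\[
\begin{array}{|c|c|c|c|c|}\hline
C&\{1,3\}&\{1,2\}&\{2,3\}&\{1,2,4\}\\\hline
E_C&6&9&5&10\\\hline
F(C,E_C)&(5,1)&(6,3)&(4,1)&(4.5,\,4.5,\,1)\\\hline
\end{array}
\]
A partition contains at most one of the four coalitions. If it contains one, the cyclically next one blocks it. If it contains none, all four do. The core is empty.

On the other hand, no endowments produce a displacement cycle of length three. No agent can belong to all three coalitions of such a cycle. So there would be three distinct agents, one in each intersection, each strictly preferring one of its deals to another. Agent $3$ receives $1$ in every deal of a non-singleton coalition, so these agents are $1$, $2$ and $4$. Both coalitions of agent $4$ then meet $\{1,2\}$, and she receives $1$ in both, a contradiction. By Lemma \ref{greedy}, the core is non-empty whenever at most three coalitions have a positive endowment.
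\end{example}

The two axioms are independent. The rule in Example \ref{ex2} satisfies bilateral acyclicity only. When $n=3$, conditional solidarity is vacuous, while bilateral acyclicity fails if each of the ordered pairs $(1,2)$, $(2,3)$ and $(3,1)$ divides in the ratio $2:1$.

\section{Applications and related work}

Once utility functions or a ranking of the agents are fixed, the bargaining and ranking rules considered by \citet{AGIM} are rules of the benchmark model. So are surplus sharing rules, when payoffs and endowments are measured net of claims. Theorem \ref{main} decides their stability whenever they are inclusive. We discuss two settings in which more can be said.

\subsection*{Rationing problems}

For fixed claims, Lemma \ref{incl}$(ii)$ and Theorem \ref{main} characterize stability among all endowment continuous rules. The answer simplifies in the usual variable-population framework \citep{Thomson}. There, a \textbf{rationing rule} selects an allocation for every finite set $C\subset\mathbb{N}$, every vector of positive claims of its members and every admissible endowment. It is \textbf{symmetric} if members with equal claims receive equal payoffs. Fixing a finite population and its claims gives a rule in the sense of Section 2. We attribute a property to the rationing rule if all these rules have it.

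\begin{corollary}\label{rat}
The following statements hold:
\begin{itemize}
\item[(i)] A positive rationing rule is stable if and only if it satisfies solidarity.
\item[(ii)] A symmetric and endowment continuous rationing rule is stable if and only if it satisfies solidarity among deals: if $A\subseteq B$, no deal of $A$ is in conflict with a deal of $B$.
\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ Every coalition is a proper subset of a population with at least four agents, so Corollary \ref{pos} gives necessity. For sufficiency, solidarity excludes all conflicts, and Lemma \ref{triple} and Theorem \ref{main} apply.

$(ii)$ The rule is inclusive. Suppose that it is stable and that deals $a$ and $b$, possibly of the same coalition, are in conflict at $i,h$. Add a new agent $j$ with $d_j=d_i$. The deals of $\{i,j\}$ are the vectors $(s,s)$ with $0<s\le d_i$. In the notation of Lemma \ref{nec} in the Appendix, $\alpha_i=a_i<b_i=\beta_i$, which contradicts that lemma.

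Conversely, assume solidarity among deals. By $(*)$, any conflict between deals gives a conflict between two deals of one pair, so there is none. Given a triple $T$, take the largest endowment at which some $i\in T$ receives zero. At larger endowments all allocations are deals, and by continuity they give $i$ every amount in $(0,d_i)$. Lemma \ref{triple} and Theorem \ref{main} apply.
\end{proof}

Thus, with a variable population, the equivalence first stated by \citet{GI} is true for positive rules, even without continuity. For symmetric rules the restriction to deals is needed.

\begin{example}
Let $e_i=d_i-\min_{j\in C}d_j$ for $i\in C$. If $0<E\le\sum_{i\in C}e_i$, divide $E$ in proportion to the $e_i$. Otherwise use the constrained equal-losses rule, which pays $\max\{0,d_i-\lambda\}$ for a common $\lambda$. The resulting rule is symmetric and endowment continuous. Its deals are those of constrained equal losses, which satisfies solidarity, so it is stable. But it is not consistent. It divides $1.5$ as $(0,0.5,1)$ for claims $(1,2,3)$, and as $(0.25,1.25)$ for claims $(2,3)$.
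\end{example}

\subsection*{Sharing problems with permissible coalitions}

A rule that is not inclusive can make any coalition effectively impermissible, by handing its whole endowment to one member. We show that this freedom rules out a result like Theorem \ref{main}.

We use a connection between cores and kernels, in the tradition of \citet{BG}. A \textbf{kernel} of a finite loopless digraph is a set $K$ of pairwise non-adjacent vertices such that every other vertex has an arc into $K$. The digraph is \textbf{kernel-perfect} if all its induced subdigraphs have kernels.

\begin{theorem}\label{imp}
In the benchmark model:
\begin{itemize}
\item[(i)] From each digraph $D$ one can construct a rule, with one agent per vertex and one per adjacent pair, that is stable if and only if $D$ is kernel-perfect.
\item[(ii)] For each $m$ there are a set of agents and a rule that is not stable, but that coincides on any $m$ sharing problems with some stable rule.
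\end{itemize}
All these rules can be chosen endowment monotonic. Alternatively, they can all be chosen to select deals at all sufficiently large endowments.
\end{theorem}

\begin{proof}
Let $V$ be the vertex set. We may assume that no vertex is isolated. Let $C_v$ consist of agent $v$ and the agents $\{v,w\}$ with $w$ adjacent to $v$. The \emph{cap} of agent $\{v,w\}$ in $C_v$ is $1$ if $(v,w)$ is an arc, and $2$ otherwise. Her cap is therefore higher in $C_v$ than in $C_w$ exactly when $(v,w)$ is not an arc. Let $e_v$ be one plus the sum of the caps in $C_v$.

Fix an order of the agents. For $U\subseteq V$, define an endowment monotonic rule $F^U$ as follows. If $v\in U$, coalition $C_v$ fills the caps in order and gives the rest to agent $v$. Every other coalition gives everything to its first member. We claim that $F^U$ is stable if and only if the induced subdigraph $D[U]$ is kernel-perfect.

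Let $F^U$ be stable and let $W\subseteq U$. Give endowment $e_v$ to $C_v$ for each $v\in W$, and zero to all other coalitions. For a stable partition $\pi$, the vertices in $K=\{v\in W: C_v\in\pi\}$ are pairwise non-adjacent. If some $w\in W\setminus K$ had no arc into $K$, then $C_w$ would block. So $K$ is a kernel of $D[W]$.

Conversely, let $D[U]$ be kernel-perfect and fix any endowments. The viable coalitions are the $C_v$ with $v$ in some $W\subseteq U$, and they fill all their caps. Take a kernel $K$ of $D[W]$, form the coalitions $C_v$ with $v\in K$, and leave the other agents alone. Nobody is worse off than when alone, so a blocking coalition must be some $C_w$ with $w\in W\setminus K$. But there is an arc $(w,v)$ with $v\in K$, and agent $\{v,w\}$ does not gain. This proves the claim, and $U=V$ gives $(i)$.

For $(ii)$, let $D$ be a directed cycle of odd length greater than $\max\{m,2\}$. It has no kernel, so $F^V$ is not stable. Any $m$ problems miss some coalition $C_v$, and on them $F^V$ coincides with $F^{V\setminus\{v\}}$. The latter is stable because a directed path is kernel-perfect.

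For the alternative version, let $G^U$ divide equally when $E>2n$, agree with $F^U$ at $(C_v,e_v)$ for $v\in U$, and give everything to the first member otherwise. Note that $e_v\le 2n$. The first half of the claim is proved as before.

For the second half, call a coalition \emph{egalitarian} if it is a singleton or its endowment exceeds $2n$. Repeatedly set aside an egalitarian coalition of remaining agents with the largest per capita endowment, as long as this exceeds $2$. Then partition the remaining agents by the kernel construction. This is possible because no coalition among them has an endowment above $2n$. Again a blocking coalition must be viable, so it is egalitarian or pays each member at most $2$. If it contained agents who were set aside, the first of them would not gain. It cannot consist of remaining agents either, by the kernel argument.
\end{proof}

A violation of solidarity is visible in two problems, a violation of bilateral acyclicity in three, and a violation of conditional solidarity in four. By Theorem \ref{imp}$(ii)$, no collection of axioms with a bound of this kind, independent of $n$, characterizes stability among all rules. This remains so if just one of the two hypotheses of Lemma \ref{incl}$(ii)$ is kept. By part $(i)$, any characterization for all rules would contain one of the kernel-perfect digraphs. See \citet{GO} for solutions of that problem in special families.

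\section{Concluding Remarks}

We have determined how much solidarity an inclusive rule needs in order to be stable. Two agents may be affected in opposite directions, but only when no outsider is in a position to exploit their disagreement. \citet{AGIM} ask which rules induce pivotally balanced problems. As pivotal balancedness is equivalent to a non-empty core \citep{Iehle}, Theorem \ref{main} answers this question for inclusive rules.

Our characterization does not extend to rules with dictatorial pairs. For them solidarity remains sufficient, and Theorem \ref{imp} excludes an exact condition of the same kind. Such a condition may still exist for structured families of permissible coalitions, such as those of many-to-one matching. We leave that question open.

\section*{Appendix: Proof of Theorem \ref{main}}

Throughout, $F$ is inclusive. Lemma \ref{greedy} gives $(iii)\Rightarrow(i)$, and $(i)\Rightarrow(iv)$ is immediate. We prove $(iv)\Rightarrow(ii)$ and then $(ii)\Rightarrow(iii)$.

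\subsection*{Necessity of the axioms}

Assume $(iv)$. A \emph{knot} is a cyclic list of three or four distinct, pairwise intersecting coalitions, each with a deal, such that all agents common to two consecutive coalitions receive strictly more in the later one.

There is no knot. Indeed, give its coalitions the endowments of their deals, and all other coalitions zero. A partition contains at most one coalition of the knot, and all agents outside that coalition receive zero. The next coalition then blocks. If the partition contains no coalition of the knot, each of them blocks. This contradicts $(iv)$.

A violation of bilateral acyclicity is a knot, so that axiom holds. The next lemma gives conditional solidarity.

\begin{lemma}\label{nec}
Assume (iv). Let deals $a$ of $A$ and $b$ of $B$ be in conflict at $i,h$, where possibly $A=B$, and let $j\notin A\cup B$. For $g\in\{i,h\}$ put $l_g=\min\{a_g,b_g\}$, $u_g=\max\{a_g,b_g\}$ and
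\begin{align*}
\alpha_g&=\inf\{z_j: z\text{ is a deal of }\{g,j\},\ z_g>l_g\},\\
\beta_g&=\sup\{z_j: z\text{ is a deal of }\{g,j\},\ z_g<u_g\},
\end{align*}
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. Then $\alpha_i=\beta_i=\alpha_h=\beta_h$. If $A\neq B$, then $j$ is irrelevant.
\end{lemma}

\begin{proof}
We first show that, for each real $t$ with $0<t\le d_j$,
\begin{equation}\label{flat}
\beta_g\le t\le\alpha_g\quad\Longrightarrow\quad (s,t)\text{ is a deal of }\{g,j\}\text{ for all }s\in(l_g,u_g).
\end{equation}
Otherwise inclusiveness provides a deal $z$ with $z_g>s$ and $z_j<t$, or with $z_g<s$ and $z_j>t$. The first case gives $\alpha_g<t$, and the second gives $\beta_g>t$.

It follows that $\alpha_g\le\beta_g$. For if $\beta_g<\alpha_g$, then, as $\beta_g\le d_j$, some real $t$ with $0<t\le d_j$ lies in $[\beta_g,\alpha_g]$. The deals given by \eqref{flat} then yield $\alpha_g\le t\le\beta_g$, a contradiction.

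Suppose that $\alpha_i<\beta_h$. Then there are deals $y$ of $\{i,j\}$ and $z$ of $\{h,j\}$ with $a_i<y_i$, $y_j<z_j$ and $z_h<a_h$. So $(A,\{i,j\},\{h,j\})$ is a knot. In the same way, $\alpha_h<\beta_i$ would make $(B,\{h,j\},\{i,j\})$ a knot. Therefore
\[
\beta_h\le\alpha_i\le\beta_i\le\alpha_h\le\beta_h,
\]
and the four quantities have a common value $t$.

Now let $A\ne B$. If $t=0$, the sets defining $\beta_i$ and $\beta_h$ are empty, which is the first form of irrelevance. If $t=\infty$, the sets defining $\alpha_i$ and $\alpha_h$ are empty, which is the second. Otherwise \eqref{flat} provides deals $y$ of $\{i,j\}$ and $z$ of $\{h,j\}$ with $a_i<y_i<b_i$ and $b_h<z_h<a_h$. Then $(A,\{i,j\},B,\{h,j\})$ is a knot, which is impossible.
\end{proof}

\subsection*{Sufficiency of the axioms}

Assume $(ii)$ and fix the endowments. We place payoff levels of different agents on a single scale, and use it to define an index that increases with each displacement.\footnote{Comparing the payoffs of different agents through the two-agent rule is in the spirit of \citet{DV}. Here the two-agent rule need not be monotonic, and larger coalitions need not be consistent with it.}

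For each viable coalition $C$, let $x^C=F(C,E_C)$, which is a deal. For each pair $C$ that is not viable, let $x^C$ be an arbitrary deal of $C$. For each agent $i$, consider the finite set formed by $0$, $d_i$ and all the payoffs $x^C_i$. Choose one number $s$ in each open interval between consecutive elements of this set, and call $(i,s)$ a \emph{mark} of $i$. When $x^C$ is defined and $i\in C$, the mark is \emph{above} $C$ if $s>x_i^C$, and \emph{below} $C$ if $s<x^C_i$.

For $i\ne j$, write
\[
(i,s)\to(j,t)\quad\text{if some deal $z$ of $\{i,j\}$ has } z_i>s\text{ and }z_j<t.
\]
The set of $(s,t)\in(0,d_i)\times(0,d_j)$ for which $(i,s)\to(j,t)$ or $(j,t)\to(i,s)$ is open. It is also dense. Indeed, by inclusiveness a point $(s,t)$ outside it is a deal, and then $(i,s-\varepsilon)\to(j,t+\varepsilon)$ for all small $\varepsilon>0$. A finite intersection of open dense sets is non-empty. So we can choose the marks such that any two marks of different agents are joined by an arrow in at least one direction.

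\begin{lemma}\label{order}
There is a strict linear order $\lhd$ on the marks such that:
\begin{itemize}
\item[(a)] the marks of each agent are in increasing order of value;
\item[(b)] if $p\lhd q$ are marks of different agents, then $p\to q$;
\item[(c)] for each pair $P$, every mark below $P$ precedes every mark above $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Order the marks of each agent as in $(a)$. For $p=(i,s)$ and $q=(j,t)$ with $i<j$, put $p\lhd q$ if $p\to q$ and it is not the case that $p$ is above $\{i,j\}$ while $q$ is below it. Otherwise put $q\lhd p$.

If one of these two marks is below $\{i,j\}$ and the other is above, the deal $x^{\{i,j\}}$ gives an arrow from the former to the latter. Together with the choice of the marks, this proves $(b)$ and $(c)$.

Any two distinct marks are related in exactly one direction, so it remains to exclude cycles of length three. For $i<j$, the relation $(i,s)\lhd(j,t)$ is preserved when $s$ is lowered or $t$ is raised. This excludes such cycles among the marks of at most two agents. A cycle among marks of three agents gives, by $(b)$,
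\[
(i,s)\to(j,t)\to(k,v)\to(i,s).
\]
The deals $x,y,z$ behind these arrows satisfy $x_j<t<y_j$, $y_k<v<z_k$ and $z_i<s<x_i$, contrary to bilateral acyclicity.
\end{proof}

An \emph{inversion} of a viable coalition $C$ is a pair of marks $(p,q)$ such that $p$ is above $C$, $q$ is below $C$, and $p\lhd q$.

\begin{lemma}\label{inv}
Let $((k,s),(i,t))$ be an inversion of a viable coalition $C$. Then $k\ne i$, and each $j\notin C$ satisfies one of the following:
\begin{itemize}
\item[(H)] all offers of $j$ to $k$ exceed $s$, and all offers of $j$ to $i$ exceed $t$;
\item[(L)] all offers of $j$ to $k$ are less than $s$, and all offers of $j$ to $i$ are less than $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts $(a)$ and $(c)$ of Lemma \ref{order} give $k\neq i$ and $C\ne\{k,i\}$. Part $(b)$ gives a deal $w$ of $\{k,i\}$ with
\[
x^C_k<s<w_k\qquad\text{and}\qquad w_i<t<x^C_i.
\]
So $x^C$ and $w$ are deals of different coalitions, in conflict at $k,i$. By conditional solidarity $j$ is irrelevant, and the two forms of irrelevance yield (H) and (L).
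\end{proof}

For a viable coalition $C$, let $m(C)$ be the first mark above $C$ in the order $\lhd$. If there is none, let $m(C)$ be an additional symbol placed after all marks.

\begin{lemma}\label{index}
If $T$ displaces $C$, then $m(C)\lhd m(T)$.
\end{lemma}

\begin{proof}
Suppose otherwise, and put $p=m(T)$. Then
\begin{equation}\label{star}
\text{no mark above $C$ precedes $p$.}
\end{equation}
Take $i\in C\cap T$ and a mark $q=(i,t)$ with $x_i^C<t<x_i^T$. It is above $C$ and below $T$. By \eqref{star}, $p$ is a mark, say $p=(k,s)$. Since $p$ is above $T$, it differs from $q$. Hence $p\lhd q$, and $(p,q)$ is an inversion of $T$.

Moreover, $k\notin C$. Otherwise $x^C_k<x^T_k<s$, and a mark of $k$ between these two payoffs would contradict \eqref{star}.

As $T$ displaces $C$, there is an agent $j\in C\setminus T$. We apply Lemma \ref{inv} to $j$ and the inversion $(p,q)$ of $T$.

\emph{Case (L).} All offers of $j$ to $k$ are less than $s$. If $d_j$ were finite, inclusiveness at $(s,d_j)$ would give a deal $z$ of $\{k,j\}$ with $z_k\ge s$. So $d_j=\infty$, and $j$ has a mark $r$ above $C$. The arrow $p\to r$ would require an offer of $j$ to $k$ exceeding $s$. By Lemma \ref{order}$(b)$, therefore, $r\lhd p$. This contradicts \eqref{star}.

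\emph{Case (H).} All offers of $j$ to $i$ exceed $t$. Let $r=(j,v)$ be the lowest mark of $j$. It is below both $C$ and $\{j,k\}$. The arrow $r\to q$ would require an offer of $j$ to $i$ that is less than $t$. Hence $q\lhd r$, and $(q,r)$ is an inversion of $C$.

Now apply Lemma \ref{inv} to this inversion and the agent $k\notin C$. Either all offers of $k$ to $i$ exceed $t$, or all offers of $k$ to $j$ are less than $v$. The former is false because $p\to q$. The latter is false because $x_j^{\{j,k\}}>v$.
\end{proof}

By Lemma \ref{index}, the displacement relation has no cycle. This proves $(iii)$ and completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem[Alcalde-Unzu et~al.(2024)]{AGIM}
Alcalde-Unzu, J., O. Gallo, E. Inarra, and J. D. Moreno-Ternero (2024): ``Solidarity to achieve stability,'' \emph{European Journal of Operational Research}, 315, 368--377. Numbering follows arXiv:2302.07618.

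\bibitem[Banerjee et~al.(2001)]{BKS}
Banerjee, S., H. Konishi, and T. S\"onmez (2001): ``Core in a simple coalition formation game,'' \emph{Social Choice and Welfare}, 18, 135--153.

\bibitem[Bonifacio et~al.(2020)]{BIN}
Bonifacio, A. G., E. Inarra, and P. Neme (2020): ``A characterization of absorbing sets in coalition formation games,'' arXiv:2009.11689.

\bibitem[Boros and Gurvich(1996)]{BG}
Boros, E. and V. Gurvich (1996): ``Perfect graphs are kernel solvable,'' \emph{Discrete Mathematics}, 159, 35--55.

\bibitem[Dagan and Volij(1997)]{DV}
Dagan, N. and O. Volij (1997): ``Bilateral comparisons and consistent fair division rules in the context of bankruptcy problems,'' \emph{International Journal of Game Theory}, 26, 11--25.

\bibitem[Farrell and Scotchmer(1988)]{FS}
Farrell, J. and S. Scotchmer (1988): ``Partnerships,'' \emph{Quarterly Journal of Economics}, 103, 279--297.

\bibitem[Gale and Shapley(1962)]{GS}
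Gale, D. and L. S. Shapley (1962): ``College admissions and the stability of marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.

\bibitem[Galeana-S\'anchez and Olsen(2018)]{GO}
Galeana-S\'anchez, H. and M. Olsen (2018): ``Solving the kernel perfect problem by (simple) forbidden subdigraphs for digraphs in some families of generalized tournaments and generalized bipartite tournaments,'' \emph{Discrete Mathematics and Theoretical Computer Science}, 20(2), \#16.

\bibitem[Gallo and Inarra(2018)]{GI}
Gallo, O. and E. Inarra (2018): ``Rationing rules and stable coalition structures,'' \emph{Theoretical Economics}, 13, 933--950.

\bibitem[Gallo and Inarra(2024)]{GIc}
Gallo, O. and E. Inarra (2024): ``Corrigendum to `Rationing rules and stable coalition structures','' \emph{Theoretical Economics}, online corrigendum, November 13.

\bibitem[Gallo and Klaus(2023)]{GK}
Gallo, O. and B. Klaus (2023): ``Stable partitions for proportional generalized claims problems,'' arXiv:2311.03950.

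\bibitem[Iehl\'e(2007)]{Iehle}
Iehl\'e, V. (2007): ``The core-partition of a hedonic game,'' \emph{Mathematical Social Sciences}, 54, 176--185.

\bibitem[Pycia(2012)]{Pycia}
Pycia, M. (2012): ``Stability and preference alignment in matching and coalition formation,'' \emph{Econometrica}, 80, 323--362.

\bibitem[Thomson(2019)]{Thomson}
Thomson, W. (2019): \emph{How to Divide When There Isn't Enough}, Cambridge University Press.

\end{thebibliography}

\end{document}
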